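# Absence of continuous symmetry breaking below the spin-wave threshold in 1D long-range interacting quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-wave theory allows a $U(1)$-symmetric quantum chain with couplings $1/r^\alpha$ to order at zero temperature when $\alpha<3$. Perturbative renormalization places the true threshold $\alpha_c$ below 3, but the known no-go theorems do not reach that region. Here we prove that a spin-$S$ chain with exchange couplings at most $J/r^\alpha$ and compressibility at most $\chi$ has no continuous symmetry breaking (CSB) for $\alpha\ge 3-\eta$, where $\eta=[2\pi(S+\frac12)\sqrt{\chi J}+4]^{-2}$. Its transverse correlations decay at least as fast as $r^{-\eta}$. The proof is an induction over length scales in which the renormalization group flow serves as a rigorous bound. For the long-range XXZ chain with $J_z>0$ we also prove the compressibility bound, so that $\alpha_c<3$ holds unconditionally. For $0<J_z\le1$ we find $J_z/[66(S+\frac12)^2]\le 3-\alpha_c\le 25/S^2$, which fixes the order in $S$ of the shift.

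---

Atomic, molecular, and optical platforms realize spin models whose couplings fall off as a power $1/r^\alpha$ [1]. Such couplings can evade the Mermin-Wagner theorem [2], and signatures of CSB have been seen in a chain of trapped ions [3]. How small $\alpha$ must be for a 1D ground state to order is a delicate question. Using bosonization, perturbative renormalization group (RG) theory, and numerics, Maghrebi, Gong, and Gorshkov [4] found that the XXZ chain orders below $\alpha_c=3-1/(2K)$, with $K$ the Luttinger parameter. They posed the problem of finding a model-independent bound. Their criterion is of the type introduced by Sak [5], and related ones have been obtained for antiferromagnets [6] and superconducting wires [7]. These arguments are not rigorous. In the analogous 2D classical XY model, it is still disputed whether a phase with power-law correlations survives past the spin-wave threshold [8,9].

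Rigorous results are weaker. The uncertainty relation excludes order when the susceptibility of the conserved charge is bounded [10–12], and the unfrustrated Heisenberg chain is known to have no Néel order for $\alpha>3$ [13]. These methods control the spin stiffness by the bare sum $\sum_r r^{2-\alpha}$, which diverges as a power for $\alpha<3$. Power-law bounds on correlations follow from the complex rotations of McBryan and Spencer [14]. That method has been carried over to quantum systems at positive temperature [15], to gapped ground states [16], and to rotors in the Villain approximation [17]. For the nearest-neighbor spin-1/2 XXZ chain, power-law decay over an interval of anisotropies was proved only recently, through the six-vertex model [18]. We know of no earlier theorem of this kind that reaches $\alpha<3$.

In this paper, we exclude CSB in an explicit window below $\alpha=3$ for every chain of bounded compressibility in a broad class. Neither translation invariance nor a sign condition on the couplings is needed. We then verify the hypothesis for the XXZ chain of Ref. [4] with $J_z>0$ and for the Heisenberg chain of Ref. [13]. Finally, we show that the width of the window has the optimal order at large spin. Complete proofs are given in the Supplemental Material.

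*Model.—* We consider spins $S$ on a ring of $N$ sites, with distance $d_{ij}$ and Hamiltonian

$$
H=V-\frac12\sum_{k}\sum_{r\ge1}\left(J_{k,r}S^+_kS^-_{k+r}+\text{h.c.}\right),\qquad |J_{k,r}|\le \frac{J}{r^{\alpha}}. \tag{1}
$$

Here $\alpha>1$, $S^\pm=S^x\pm iS^y$, and $V$ is any real function of the operators $S^z_k$. Terms with $r$ a multiple of $N$ are omitted. Our main example is the XXZ chain with $N$ even,

$$
H_{\rm XXZ}=\sum_k\sum_{r\ge1}\frac{1}{r^\alpha}\left(-S^x_kS^x_{k+r}-S^y_kS^y_{k+r}+J_zS^z_kS^z_{k+r}\right). \tag{2}
$$

For $S=1/2$ this is the model of Ref. [4] with periodic boundary conditions. We say that there is CSB if $N^{-2}\sum_{ij}\langle S^+_iS^-_j\rangle$ stays bounded away from zero along some sequence of ground states with $N\to\infty$. We write $\alpha_c$ for the supremum of the exponents with CSB.

Let $\bar H=H-E_0(H)\ge0$, where $E_0$ denotes the ground-state energy. We say that the *compressibility is at most* $\chi$ if there are constants $m_k$ such that, with $n_k=\frac12(S^z_k+S^z_{k+1})-m_k$,

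$$
\sum_k b_kn_k\le \bar H+\frac{\chi}{2}\sum_k b_k^2\qquad\text{for all } b\in\mathbb R^N. \tag{3}
$$

In words, a potential $b$ lowers the ground-state energy by at most $\frac\chi2\sum_k b_k^2$. This is a finite-field version of the susceptibility assumption of Refs. [10–12]. Some such condition is necessary. The isotropic ferromagnet ($J_z=-1$) orders for every $\alpha$, and so do certain fine-tuned short-range chains [19].

*Quantum phases.—* Our main result is the following.

**Theorem 1.** *Let the Hamiltonian (1) satisfy (3), and set*

$$
\eta=\left[2\pi\left(S+\tfrac12\right)\sqrt{\chi J}+4\right]^{-2}. \tag{4}
$$

*If $\alpha\ge3-\eta$, then in every ground state and for all $i\neq j$,*

$$
|\langle S^+_iS^-_j\rangle|\le1.3\left(S+\tfrac12\right)^2d_{ij}^{-\eta}. \tag{5}
$$

*In particular, there is no CSB if $\chi$ and $J$ are independent of $N$.*

We outline the mechanism here. We rotate the spins near $i$ and $j$ by imaginary angles that depend on position and on imaginary time. This extracts a small factor from $S^+_iS^-_j$ at two costs. The cost of the time dependence is controlled by Eq. (3). The cost of the position dependence is a stiffness, which diverges for $\alpha<3$ if each exchange term is replaced by its norm.

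The exchange terms, however, are the same operators that we are trying to bound. To use this, we estimate the norm

$$
D_{ij}(\tau)=\left\|e^{-\tau\bar H}S^+_iS^-_je^{-\tau\bar H}\right\|, \tag{6}
$$

which dominates the ground-state correlation. A bound on $D_{ij}$ implies an operator inequality for the exchange terms, valid in all states. It can therefore be fed back into the cost of the rotation at the next scale.

Suppose that correlations have decayed by a factor $c(r)$ at each scale $r\le e^l$. The stiffness at scale $e^l$ is then roughly $\rho=JS^2\sum_{r\le e^l}r^{2-\alpha}c(r)$. The rotation produces further decay at the rate $-d\ln c/dl=1/(2K)$, where $K=\pi\sqrt{\chi\rho}$. With $g=4\pi^2\chi\,d\rho/dl$, this gives

$$
\frac{dK}{dl}=\frac{g}{8K},\qquad \frac{dg}{dl}=\left(3-\alpha-\frac1{2K}\right)g. \tag{7}
$$

These equations have the form of the leading-order flow of Ref. [4]. In Secs. I and II of the Supplemental Material, we prove that one trajectory of this flow bounds the lattice model at all scales. No continuum limit or expansion in $g$ is involved.

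*Phase transitions.—* For the XXZ chain, reflection positivity [20,21] supplies Eq. (3), and the boundary of the CSB phase can be bounded from both sides.

**Theorem 2.** *Consider the Hamiltonian (2) with any spin $S$.*

*(a) Let $J_z>0$ and $\eta=[4.1(S+\frac12)/\sqrt{J_z}+4]^{-2}$. Then Eq. (5) holds for all $\alpha\ge3-\eta$ and all even $N$.*

*(b) Let $0\le J_z\le1$. There is CSB if $2\le\alpha\le3-25/S^2$. There is also CSB at $\alpha=2$ if $S\ge1$, and for all $\alpha$ close enough to 1 for every $S$.*

*Consequently, for $0<J_z\le1$ one has $1<\alpha_c<3$ and*

$$
\frac{J_z}{66\,(S+\frac12)^2}\le3-\alpha_c\le\frac{25}{S^2}. \tag{8}
$$

Part (a) is the new statement. For spin 1/2 and $0<J_z\le1$ it gives $\alpha_c\le3-J_z/66$. This is not meant as an accurate estimate of $\alpha_c$, but it proves that the spin-wave boundary $\alpha_c=3$ is wrong. In the same window, an infinitesimal in-plane field induces no magnetization.

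Part (b) applies the standard infrared-bound method [13,20–23]. We include it because it shows that, at large $S$, the window in Theorem 1 cannot be enlarged by more than a constant factor.

Even the constant has a natural meaning. The flow (7) conserves $g+4K-4(3-\alpha)K^2$. When started from $K\approx0$ and $g=4\pi^2\chi JS^2$, it approaches $g=0$ precisely when $3-\alpha\le1/(4\pi^2\chi JS^2)$. Equation (4) reproduces this threshold as $S\to\infty$. This suggests that Eq. (4) is asymptotically exact when $\chi$ is the true compressibility, although we have not proved it.

The argument also covers the unfrustrated Heisenberg chain $\sum_{k,r}(-1)^{r+1}r^{-\alpha}\,\mathbf S_k\cdot\mathbf S_{k+r}$ with $N$ even. It has no Néel order for

$$
\alpha\ge3-\left[\pi\left(S+\tfrac12\right)+4\right]^{-2}, \tag{9}
$$

which improves the condition $\alpha>3$ of Ref. [13].

*Experimental relevance.—* Dipolar interactions have $\alpha=3$. By Theorem 2, a dipolar XXZ chain with $J_z>0$ lies a finite distance from the CSB phase, and its correlations obey a power-law bound even though the bare stiffness diverges. The guaranteed exponent is small, so Eq. (5) constrains the thermodynamic limit and does not forbid strong correlations across a few dozen spins.

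*Conclusion and outlook.—* We have proved a zero-temperature Mermin-Wagner theorem that extends below the spin-wave threshold, and we have shown that $3-\alpha_c$ is of order $S^{-2}$ in the XXZ chain with fixed $0<J_z\le1$. Two questions remain open. For $-1<J_z\le0$ we expect a bound like Eq. (3) at long wavelengths but have no proof, so Theorem 1 is only conditional there. Our results also do not determine the universality class of the transition. That would require a matching lower bound on correlations along the flow (7).

---

# Supplemental Material

This supplement develops three estimates for complex rotations (Sec. I) and combines them to prove Theorem 1 (Sec. II). It then establishes the compressibility bound behind Theorem 2(a) and Eq. (9) (Sec. III), and proves Theorem 2(b) (Sec. IV).

Throughout, $\sigma=(S+\frac12)^2\ge\|S^+_iS^-_j\|$. The function $D_{ij}(\tau)$ of Eq. (6) is continuous, nonincreasing, and at most $\sigma$.

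## I. Complex rotations in imaginary time

The first lemma is a time-dependent form of the argument of Refs. [14,15].

**Lemma 1.** *Let $b_k(\tau)$ be real Lipschitz functions on $[0,T]$ with $b_k(T)=0$. Put $a_k=(b_{k-1}+b_k)/2$ and*

$$
W=\frac12\sum_{k,r}\left[\cosh(a_k-a_{k+r})-1\right]\left(J_{k,r}S^+_kS^-_{k+r}+\text{h.c.}\right). \tag{S1}
$$

*Suppose that $W\pm\sum_k\dot b_kn_k\le\bar H+\Omega(\tau)$ for both signs and almost every $\tau$. Then*

$$
D_{ij}(T)\le\sigma\exp\left[-a_i(0)+a_j(0)+2\int_0^T\Omega\,d\tau\right]. \tag{S2}
$$

*Proof.* Let $A(\tau)=\sum_kb_kn_k$, which equals $\sum_ka_kS^z_k$ up to a scalar. Then $e^AS^\pm_ke^{-A}=e^{\pm a_k}S^\pm_k$. Hence the Hermitian part of $e^{\pm A}\bar He^{\mp A}$ is $\bar H-W$.

For any vector $\psi\neq0$, let $\Psi(\tau)=e^{\pm A(\tau)}e^{-(T-\tau)\bar H}\psi$. Then $\Psi(T)=\psi$ and

$$
-\frac{d}{d\tau}\ln\|\Psi\|=\frac{\langle\Psi|W\mp\dot A-\bar H|\Psi\rangle}{\|\Psi\|^2}\le\Omega .
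$$

The operators $U_\pm=e^{\pm A(0)}e^{-T\bar H}$ therefore have norm at most $\exp\int_0^T\Omega\,d\tau$. The claim follows from

$$
e^{-T\bar H}S^+_iS^-_je^{-T\bar H}=e^{-a_i(0)+a_j(0)}\,U_+^\dagger\,S^+_iS^-_j\,U_- .\qquad\blacksquare
$$

We next choose the rotation angles. They depend on a length scale $s\in[1,L]$, which will be related to $\tau$ in Sec. II.

Fix $i,j$ and $1\le L\le d_{ij}/28$. Let $\gamma$ be a continuous nonincreasing function on $[1,L]$ with $0<\gamma\le\frac12$. Put $F(z)=\int_z^L\gamma(z')\,dz'/z'$ for $1\le z\le L$, and $F(z)=0$ for $z>L$. For $y$ on the circle $\mathbb R/N\mathbb Z$, with $|y|$ its distance from 0, define

$$
f(y,s)=F\left(\sqrt{|y|^2+s^2}\right),\qquad \varphi(y,s)=f(y-i,s)-f(y-j,s),\qquad b_k=\int_k^{k+1}\varphi\,dy. \tag{S3}
$$

Thus $\varphi$ consists of two disjoint bumps of radius less than $L$, and it vanishes at $s=L$. The angle $a_k$ is the mean of $\varphi$ over $[k-1,k+1]$.

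**Lemma 2.** *Let $\Phi(x)=\min(1,\sqrt{28/x})$. For $1\le s\le L$ and $1\le r\le N/2$,*

$$
(a_i-a_j)\big|_{s=1}\ge2F(1)-\frac{\gamma(1)}3, \tag{S4}
$$

$$
\sum_k(\partial_sb_k)^2\le\frac{\pi\gamma(s)^2}{s}, \tag{S5}
$$

$$
\sum_k\left[\cosh(a_{k+r}-a_k)-1\right]\le\frac{\pi\gamma(s)^2}{2s}\,r^2\,\Phi(r/s). \tag{S6}
$$

*Proof.* Write $\gamma=\gamma(s)$. By monotonicity, $|F(z)-F(z')|\le\gamma|\ln(z/z')|$ for $z,z'\ge s$.

In particular, $f(y,1)\ge F(1)-\gamma(1)y^2/2$. Averaging over $|y|\le1$ gives (S4).

Likewise $|\partial_sf|\le\gamma s/(y^2+s^2)$, and the square of the right side integrates to $\pi\gamma^2/(2s)$. Jensen's inequality, applied to the two bumps, gives (S5).

By Jensen's inequality again, the left side of (S6) is at most

$$
Q=\int\big(\cosh[\varphi(y+r,s)-\varphi(y,s)]-1\big)\,dy .
$$

Since $r+2L<N$, a single bump may be regarded as lying on the real line. Its increments obey

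$$
|f(y+r,s)-f(y,s)|\le\gamma|\Delta(y)|,\qquad \Delta(y)=\frac12\ln\frac{(y+r)^2+s^2}{y^2+s^2}.
$$

Direct integration after shifting $y$ by $r/2$, and Plancherel's theorem, give respectively

$$
\int_{\mathbb R}\sinh^2\!\Delta\,dy=\int_{\mathbb R}\frac{r^2y^2\,dy}{(y^2+s^2+r^2/4)^2-r^2y^2}=\frac{\pi r^2}{2s},
$$

$$
\int_{\mathbb R}\Delta^2dy=\pi\int_{\mathbb R}\frac{1-\cos qr}{q^2}\,e^{-2s|q|}dq\le\pi^2r .
$$

We have $\cosh\Delta-1\le\frac12\Delta\sinh\Delta\le\frac12\sinh^2\Delta$. The Schwarz inequality then yields

$$
Q_0\equiv\int_{\mathbb R}(\cosh\Delta-1)\,dy\le\frac{\pi r^2}{4s}\min\left(1,\sqrt{2\pi s/r}\right).
$$

We now use $\cosh(\theta x)-1\le\theta^2(\cosh x-1)$, valid for $|\theta|\le1$.

If $r<26L$, the points $y$ and $y+r$ never lie in different bumps. Hence $Q\le2\gamma^2Q_0$, which gives (S6).

If $r\ge26L$, we separate the bumps with $\cosh(x+x')\le\frac12(\cosh2x+\cosh2x')$. Since $2\gamma\le1$,

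$$
Q\le4\gamma^2Q_0\le\frac{\pi\gamma^2r^2}{2s}\sqrt{8\pi s/r}.
$$

This implies (S6), because $8\pi<26$ and $r\ge26s$. $\blacksquare$

The last lemma turns a bound on norms such as (6) into an operator inequality.

**Lemma 3.** *Let $W$ be Hermitian, $\tau>0$, and $0\le p<\frac12$. Suppose that $\|e^{-t\bar H}We^{-t\bar H}\|\le w\max(1,\tau/t)^p$ for all $t>0$. Then, for every $\mu>0$,*

$$
W\le w\left(1+\frac{8p}{1-2p}\sqrt{\frac{\mu\tau}{\pi}}\right)\left(1+\frac{\bar H}{\mu}\right). \tag{S7}
$$

*Proof.* Let $t,t'$ be independent positive random variables with density $\sqrt{\mu/(\pi t)}\,e^{-\mu t}$. Then $R\equiv(1+\bar H/\mu)^{-1/2}=\mathbb E\,e^{-t\bar H}$.

Put $\kappa(t)=\max(1,\tau/t)^p-1\ge0$. Since $e^{-|t-t'|\bar H}$ is a contraction,

$$
\|e^{-t\bar H}We^{-t'\bar H}\|\le w\,[1+\kappa(\min(t,t'))]\le w\,[1+\kappa(t)+\kappa(t')].
$$

Hence $\|RWR\|\le w(1+2\,\mathbb E\kappa)$. Finally,

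$$
\mathbb E\kappa\le\int_0^\tau\sqrt{\frac{\mu}{\pi t}}\left[(\tau/t)^p-1\right]dt=\frac{4p}{1-2p}\sqrt{\frac{\mu\tau}{\pi}} .\qquad\blacksquare
$$

## II. Comparison with the renormalization group flow

In this section, we prove Theorem 1. Define

$$
u=2\pi\sqrt{\chi J\sigma}+4,\qquad \delta=\frac1{3u},\qquad \chi'=\frac{\chi}{1-\delta},\qquad B=e^{1/(6u)},\qquad \Lambda=1+\frac1u .
$$

Then $\eta=u^{-2}\le\frac1{16}$, and the assumption on $\alpha$ gives $|J_{k,r}|\le Jr^{\eta-3}$.

**The trajectory.** For $s\ge1$, let $X(s)$ solve

$$
s\frac{dX}{ds}=\frac{g}{2X},\qquad g=\left(u-\frac Xu\right)^2,\qquad X(1)=3u. \tag{S8}
$$

The solution increases and stays below the fixed point $u^2$. Differentiating $g$ gives $s\,dg/ds=(\eta-1/X)g$. Thus (S8) is the critical trajectory of Eq. (7) at $\alpha=3-\eta$, with $X=2K$ and $s=e^l$.

Put $c(s)=\exp[-\int_1^sdz/(zX(z))]$ for $s\ge1$, and $c(s)=1$ for $s<1$. Then $c(s)\le s^{-\eta}$ for all $s>0$. For $s\ge1$ we have $g=(u-3)^2s^\eta c(s)$, and so

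$$
X(s)^2=9u^2+(u-3)^2\int_1^sz^{\eta-1}c(z)\,dz. \tag{S9}
$$

We relate scale to imaginary time through a running velocity,

$$
v(s)=\frac{X(s)}{2\pi\chi'},\qquad \tau(s)=\int_1^s\frac{dz}{v(z)} .
$$

Since $d\ln v/d\ln s=g/(2X^2)\le\frac1{18}$, we have $v(s)/v(z)\le(s/z)^{1/18}$ for $z\le s$. It follows that

$$
\frac{v\tau}{s}\le\frac{18}{17},\qquad -\frac{d\ln c}{d\ln\tau}=\frac{v\tau}{sX}\le p\equiv\frac{6}{17u}\le\frac3{34}. \tag{S10}
$$

**The stiffness.** Define

$$
\rho(s)=B\sigma J\sum_{r\ge1}r^{\eta-1}\,\Phi(r/s)\,c\big(\min(s,r/28)\big).
$$

We claim that

$$
4\pi^2\chi'\Lambda\,\rho(s)\le X(s)^2\qquad\text{for all }s\ge1. \tag{S11}
$$

The summand decreases with $r$, so the sum is at most 1 plus the integral over $r\ge1$. We split the integral at $r=28$ and $r=28s$. This bounds the sum by

$$
1+28^\eta\left[\ln28+\int_1^sz^{\eta-1}c\,dz+\frac{s^\eta c(s)}{\frac12-\eta}\right]\le28^\eta\left[9+\int_1^sz^{\eta-1}c\,dz\right].
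$$

Next, $4\pi^2\chi\sigma J=(u-4)^2$, and

$$
\ln\frac{\Lambda B\,28^\eta}{1-\delta}\le\frac1u+\frac1{6u}+\frac{\ln28}{u^2}+\frac{4}{11u}\le\frac2u+\frac6{u^2}\le\frac2{u-3}\le2\ln\frac{u-3}{u-4}.
$$

The left side of (S11) is therefore at most $(u-3)^2[9+\int_1^sz^{\eta-1}c\,dz]$. By (S9), this is at most $X^2$.

**The induction step.** Let $P(L_0)$ be the statement

$$
D_{ij}(\tau(s))\le B\sigma\,c\big(\min(s,d_{ij}/28)\big)\qquad\text{for all } i\ne j \text{ and } 1\le s\le L_0. \tag{S12}
$$

We show that $P(L_0)$ implies the same statement with $B$ replaced by the smaller constant $e^{1/(9u)}$.

Assume $P(L_0)$. Fix a pair $i,j$ and a length $L$ with $1\le L\le\min(L_0,d_{ij}/28)$. Use the angles (S3) with $\gamma=1/X$, regarded as functions of $\tau=\tau(s)$ on $[0,T]$, where $T=\tau(L)$.

First we bound $W$ at a given scale $s\in(1,L]$. Let $t=\tau(s')$ with $1<s'\le s$. A bond $(k,k+r)$ joins sites at a ring distance $\bar r\le r$. By (S6) and (S12),

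$$
\|e^{-t\bar H}We^{-t\bar H}\|\le\frac{\pi B\sigma J}{2sX(s)^2}\sum_r r^{\eta-3}\;\bar r^2\,\Phi(\bar r/s)\,c\big(\min(s',\bar r/28)\big).
$$

The product of the last three factors increases with $\bar r$, since its logarithmic derivative with respect to $\ln\bar r$ is at least $2-\frac12-\frac1{12}$. We may therefore replace $\bar r$ by $r$. By (S10), replacing $s'$ by $s$ costs at most a factor $(\tau(s)/t)^p$. For $t>\tau(s)$, the norm is at most its value at $\tau(s)$.

The hypothesis of Lemma 3 thus holds with $\tau=\tau(s)$ and $w=\pi\rho(s)/(2sX^2)$. By (S11),

$$
\Lambda w\le\Omega_0\equiv\frac{1}{8\pi\chi's}=\frac{v}{4sX}.
$$

Choose $\mu=\Omega_0/\delta$. From (S10) and $X\ge3u$ we get $\mu\tau\le9/34$, and hence

$$
\frac{8p}{1-2p}\sqrt{\frac{\mu\tau}{\pi}}\le\frac{24}{7u}\sqrt{\frac{9}{34\pi}}<\frac1u .
$$

Lemma 3 now gives

$$
W\le\Omega_0+\delta\bar H. \tag{S13}
$$

Next we bound the time derivative. Equation (3), applied to the potential $\pm\dot b/(1-\delta)$, and (S5) give

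$$
\pm\sum_k\dot b_kn_k\le(1-\delta)\bar H+\frac{\chi'}2\,\frac{\pi v^2}{sX^2}=(1-\delta)\bar H+\Omega_0. \tag{S14}
$$

Adding (S13) and (S14), we can apply Lemma 1 with $\Omega=2\Omega_0$. The total cost is

$$
2\int_0^T\Omega\,d\tau=\int_1^L\frac{ds}{sX}=F(1)=-\ln c(L).
$$

By (S4), the gain $a_i-a_j$ at $\tau=0$ is at least $2F(1)-1/(9u)$. Therefore

$$
D_{ij}(\tau(L))\le e^{1/(9u)}\sigma\,c(L).
$$

For $d_{ij}\ge28$, take $L=\min(s,d_{ij}/28)$ and use the monotonicity of $D_{ij}$. For $d_{ij}<28$, use $D_{ij}\le\sigma$. In both cases we obtain (S12) with $e^{1/(9u)}$ in place of $B$.

**Conclusion of the proof.** The set of $L_0\ge1$ for which $P(L_0)$ holds is a closed interval containing 1. There are finitely many pairs $i,j$, and both sides of (S12) are continuous in $s$. The strict improvement just obtained thus shows that this interval is also open in $[1,\infty)$. Hence (S12) holds for all $s$.

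In any ground state, $|\langle S^+_iS^-_j\rangle|\le D_{ij}(\tau)$ for every $\tau$. It follows that

$$
|\langle S^+_iS^-_j\rangle|\le B\sigma\,c(d_{ij}/28)\le B\,28^\eta\,\sigma\,d_{ij}^{-\eta}.
$$

Since $B\,28^\eta\le e^{1/24}\,28^{1/16}<1.3$, Theorem 1 is proved. $\blacksquare$

**An infinitesimal field.** Suppose that Eq. (3) also holds, with the same $\chi$, for $H-h\sum_kS^x_k$. The field adds $h\sum_k(\cosh a_k-1)S^x_k$ to $W$. For $L\le L_0$, this term has norm at most $C(L_0)|h|$, uniformly in $N$.

For small $h$, its contribution to (S2) fits within the margin between $e^{1/(9u)}$ and $B$, so $P(L_0)$ remains true. Then

$$
\Big(N^{-1}\sum_k\langle S^x_k\rangle\Big)^2\le N^{-2}\sum_{i,j}\langle S^+_iS^-_j\rangle\le B\sigma L_0^{-\eta}+O(L_0/N).
$$

Letting $N\to\infty$, then $h\to0$, and then $L_0\to\infty$ shows that the spontaneous magnetization vanishes.

## III. Compressibility from reflection positivity

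This section adapts the Gaussian domination argument of Refs. [20–22]. Let $N$ be even. We take the transverse couplings of Eq. (2), together with a longitudinal coupling $w(r)S^z_kS^z_{k+r}$ of one of two kinds:

- $w(r)=J_zr^{-\alpha}$ with $J_z>0$, which is the XXZ chain.
- $w(r)=(-1)^{r+1}r^{-\alpha}$, which is the Heisenberg chain of Eq. (9) after every second spin is rotated by $\pi$ about $z$.

A subscript $N$ denotes periodization, as in $J_N(r)=\sum_{n\in\mathbb Z}|r+nN|^{-\alpha}$.

We can write $r^{-\alpha}=\int_0^1\lambda^{r-1}d\nu(\lambda)$, where $d\nu=(\ln\frac1\lambda)^{\alpha-1}d\lambda/\Gamma(\alpha)$ is a probability measure with mean $2^{-\alpha}$. For $1\le i,j\le N/2$, the matrix

$$
J_N(i+j-1)=\int\frac{\lambda^{i+j-2}+\lambda^{N-i-j}}{1-\lambda^N}\,d\nu(\lambda)
$$

is positive semidefinite. The same is true of $w_N(i+j-1)$, which is this matrix multiplied by $J_z$ or, entrywise, by $(-1)^{i+j}$.

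Let $G$ be the circulant matrix with eigenvalues $\hat G(q)=2\sum_{r\ge1}w(r)(\cos qr-\cos\pi r)$. Its off-diagonal entries are $w_N(i-j)$. For the XXZ chain,

$$
\hat G(q)=J_z\int\frac{4(1-\lambda)\cos^2(q/2)}{(1+\lambda)(1+\lambda^2-2\lambda\cos q)}\,d\nu\ge4J_z\,\frac{1-2^{-\alpha}}{(1+2^{-\alpha})^3}\cos^2\frac q2 .
$$

Here we bounded the denominator by $(1+\lambda)^3$ and used the convexity of $(1-\lambda)/(1+\lambda)^3$. For $\alpha\ge3-\frac1{16}$ we have $2^{-\alpha}<0.131$, so the last fraction exceeds $0.6$. For the Heisenberg chain, every term of $\hat G$ is nonnegative, and the first is $4\cos^2(q/2)$. In summary,

$$
\hat G(q)\ge\frac{\cos^2(q/2)}{\chi},\qquad \chi=\frac1{2.4J_z}\ \ \text{(XXZ)},\qquad \chi=\frac14\ \ \text{(Heisenberg)}. \tag{S15}
$$

Let $\Theta$ be the antilinear map from operators on the sites $1,\dots,N/2$ to operators on the other half, defined by $\Theta S^{x,y}_k=S^{x,y}_{1-k}$ and $\Theta S^z_k=-S^z_{1-k}$. It combines a reflection, complex conjugation, and a rotation by $\pi$ about $x$.

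We use the zero-temperature limit of the reflection inequality of Refs. [20,21]. For Hermitian operators $A,A',C_m,C'_m$ on the first half, it states that

$$
\begin{aligned}
E_0\Big(A+\Theta A'-\sum_mC_m\Theta C'_m\Big)\ge{}&\tfrac12E_0\Big(A+\Theta A-\sum_mC_m\Theta C_m\Big)\\
&+\tfrac12E_0\Big(A'+\Theta A'-\sum_mC'_m\Theta C'_m\Big).
\end{aligned} \tag{S16}
$$

For $\xi\in\mathbb R^N$, let $E(\xi)$ be the ground-state energy of $H-\sum_k(G\xi)_kS^z_k+\frac12\xi\cdot G\xi$. The longitudinal terms of this operator that connect the two halves are

$$
-\sum_{i,j=1}^{N/2}w_N(i+j-1)\,(S^z_i-\xi_i)\,\Theta(S^z_j+\xi_{1-j}).
$$

The transverse terms have the same form, with $J_N$ in place of $w_N$ and no shifts. After diagonalizing the two positive semidefinite matrices, (S16) gives $E(\xi)\ge\frac12[E(\xi^+)+E(\xi^-)]$. Here $\xi^+$ and $\xi^-$ agree with $\xi$ on the first and second half respectively, and both obey $\xi^\pm_{1-k}=-\xi^\pm_k$.

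The function $E$ is unchanged when a multiple of $(-1)^k$ is added to $\xi$. By (S15) it grows quadratically in all other directions, so it attains its minimum. Choose a minimizer with the fewest bonds on which $\xi_k+\xi_{k+1}\ne0$.

If such a bond exists, place the reflection through it. Then $\xi^+$ and $\xi^-$ are both minimizers, and one of them has fewer such bonds. This is a contradiction. The minimizer is therefore staggered, and $E(\xi)\ge E(0)$ for all $\xi$. Equivalently,

$$
\sum_ka_kS^z_k\le\bar H+\tfrac12\,a\cdot G^{-1}a\qquad\text{whenever }\hat a(\pi)=0 .
$$

For $a_k=(b_{k-1}+b_k)/2$ we have $|\hat a(q)|^2=\cos^2(q/2)|\hat b(q)|^2$. Equation (3) follows, with $m_k=0$ and the values of $\chi$ in (S15). A field $-h\sum_kS^x_k$ is compatible with $\Theta$ and does not affect the argument.

Equation (3) stays true when $\chi$ is increased, and $2\pi/\sqrt{2.4}<4.1$. Theorem 1 with $J=1$ therefore gives Theorem 2(a). For $J_z\le1$,

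$$
\frac{4.1(S+\frac12)}{\sqrt{J_z}}+4\le\frac{8.1(S+\frac12)}{\sqrt{J_z}},
$$

and $8.1^2<66$, which yields the left side of Eq. (8).

With $\chi=1/4$, Theorem 1 gives Eq. (9) for the transverse components. The $SU(2)$ symmetry extends it to all components. $\blacksquare$

## IV. Long-range order from the infrared bound

Here we prove Theorem 2(b), following the method of Ref. [22]. Let $0\le J_z\le1$ and $1<\alpha<3$. We work in the equal-weight mixture of all ground states and define

$$
C^a(r)=\langle S^a_0S^a_r\rangle,\qquad e=\frac12\sum_{r=1}^{N-1}J_N(r)\,C^x(r),
$$

$$
\hat J(q)=2\sum_{r\ge1}\frac{\cos qr}{r^\alpha},\qquad \mathcal E(q)=\hat J(0)-\hat J(q).
$$

We need one correlation inequality [24]. For a Hamiltonian $-\sum_{ij}\sum_aJ^a_{ij}S^a_iS^a_j$ with $|J^z_{ij}|\le J^x_{ij}$, Gibbs states obey $|\langle S^z_iS^z_j\rangle|\le\langle S^x_iS^x_j\rangle$. In our case this gives $|C^z|\le C^x=C^y$, so $-E_0/N\le(2+J_z)e$. Comparison with the state polarized along $x$ then yields

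$$
\liminf_{N\to\infty}e\ge\frac{\zeta(\alpha)S^2}{2+J_z}. \tag{S17}
$$

Now repeat the argument of Sec. III, shifting $S^x$ instead of $S^z$. The matrix $G$ is replaced by the circulant matrix with eigenvalues $\mathcal E(q)$, and the reflected shifts are even. For a real plane wave $a$ of wave number $q\neq0$, the result is

$$
\sum_ka_kS^x_k\le\bar H+\frac{\|a\|^2}{2\mathcal E(q)}.
$$

Thus the static susceptibility of $S^x$ at wave number $q$ is at most $1/\mathcal E(q)$. The Schwarz inequality in the spectral representation gives $\hat C^x(q)^2\le M(q)/[4\mathcal E(q)]$. Here $M(q)$ is the expectation of the double commutator of $H$ with the normalized Fourier mode of $S^x$:

$$
M(q)=\sum_{r=1}^{N-1}J_N(r)\left[(1+J_z\cos qr)C^y(r)-(J_z+\cos qr)C^z(r)\right]\le4(1+J_z)\,e .
$$

The Fourier transform of $J_N$, with $J_N(0)=0$, is at most $\hat J$. Parseval's identity therefore gives

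$$
2e\le2\zeta(\alpha)\frac{\hat C^x(0)}{N}+\sqrt{(1+J_z)e}\,\big[I+o(1)\big],\qquad I=\int_0^\pi\frac{dq}{\pi}\,\frac{\max(\hat J(q),0)}{\sqrt{\mathcal E(q)}} .
$$

The Riemann sums converge because $\mathcal E(q)\ge\text{const}\cdot q^{\alpha-1}$ and $\alpha<3$. Together with (S17), this shows that $\hat C^x(0)/N$ stays bounded away from zero, so that there is CSB, whenever

$$
I^2<\frac{4\,\zeta(\alpha)\,S^2}{(1+J_z)(2+J_z)} .
$$

Since $J_z\le1$, it suffices that

$$
I^2<\tfrac23\,\zeta(\alpha)S^2. \tag{S18}
$$

We check (S18) in the three cases of the theorem, using $\mathcal E(q)\ge(4q^2/\pi^2)\sum_{r\le\pi/q}r^{2-\alpha}$.

*Case $2\le\alpha<3$.* Put $\varepsilon=3-\alpha$. The last sum is at least $[(\pi/q)^\varepsilon-1]/\varepsilon$, and $\hat J\le2\zeta(\alpha)$. With $q=\pi e^{-l}$,

$$
I\le\zeta(\alpha)\sqrt\varepsilon\int_0^\infty\frac{dl}{\sqrt{e^{\varepsilon l}-1}}=\frac{\pi\zeta(\alpha)}{\sqrt\varepsilon}.
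$$

Thus (S18) holds when $\varepsilon S^2>\frac32\pi^2\zeta(\alpha)$. The right side is at most $\pi^4/4<25$.

*Case $\alpha=2$.* Here $\mathcal E(q)=\pi q-q^2/2$ exactly. The substitution $q=\pi(1-\cos\phi)$ gives

$$
I=\frac{\sqrt2\,\pi}{12}\left(\sqrt2+\arccos\frac1{\sqrt3}\right)<0.88 .
$$

Hence $I^2<\pi^2/9=\frac23\zeta(2)$, and (S18) holds for $S\ge1$.

*Case $\alpha$ close to 1.* For $1<\alpha\le2$ we have $\mathcal E(q)\ge2q/\pi$. Summation by parts for $r>\pi/q$ gives $\hat J(q)\le2\ln(\pi/q)+4$. So $I$ stays bounded as $\alpha\to1$, while $\zeta(\alpha)$ diverges, and (S18) holds for every $S$.

This proves Theorem 2(b). The right side of Eq. (8) follows from the first case for $S\ge5$, from the second for $1\le S<5$, and from the third for $S=1/2$. $\blacksquare$
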